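\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\poly}{\mathrm{poly}}

\title{String Attractors: Exact Optimization on Repetitive Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A string attractor of $S\in\Sigma^n$ is a set of positions that meets some occurrence of every substring of $S$. Computing the size $\gamma$ of a smallest attractor is NP-hard. Efficient exact algorithms were known only for special families of words, or when only very short substrings have to be met.

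We prove that the problem is fixed-parameter tractable in the substring complexity $\delta\le\gamma$: a minimum attractor can be found deterministically in $\bigO(n)+\delta^{\bigO(\min\{\gamma,\delta^3\})}$ time. This is linear time for every string of bounded $\delta$, although such a string may need $\Theta(\log n)$ attractor positions. Given the Lempel--Ziv parse of such a string, the time is polynomial in $\log n$. The same bounds hold for $k$-attractors, for every $k$.

We also show that the problem is NP-complete and APX-hard on binary strings, and that it has no $2^{o(\gamma)}n^{\bigO(1)}$-time algorithm there under the Exponential Time Hypothesis. Our dependence on $\gamma$ is therefore optimal up to a factor $\log\gamma$ in the exponent.
\end{abstract}

\section{Introduction}

Dictionary compressors such as Lempel--Ziv parsing, grammars, macro schemes and the run-length Burrows--Wheeler transform exploit repetitions in different ways. Kempa and Prezza~\cite{KP18} showed that each of them yields a \emph{string attractor}: a set of positions that meets some occurrence of every substring. The size $\gamma$ of a smallest attractor is thus a common lower bound for all of them. It is also NP-hard to compute. This remains true for \emph{$k$-attractors}, which need only meet the substrings of length at most $k$, for every $k\ge3$~\cite{KP18} and for $k=2$~\cite{FW24}.

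Kempa, Policriti, Prezza and Rotenberg~\cite{KPPR18} began the study of exact algorithms. They reduced the problem to set cover on the edges of the truncated suffix tree, and found a minimum $k$-attractor over an alphabet of size $\sigma$ in $\bigO(n)+\exp(\bigO(\sigma^k\log\sigma^k))$ time. This is polynomial only if $k=\bigO(\log\log n)$, whereas compression concerns $k=n$. For that case there are a MAX-SAT formulation~\cite{MaxSAT} and a greedy heuristic~\cite{BCR25}. Minimum attractors of standard Sturmian, Thue--Morse and period-doubling words have been determined one family at a time~\cite{Mantaci,Kutsukake,Banbara}. Schaeffer and Shallit~\cite{SS20} used decision procedures to study attractors of prefixes of automatic sequences.

The hardness reductions produce strings that are hardly repetitive, while attractors were designed for repetitive ones. We ask whether repetitiveness itself makes the problem tractable. We measure it by the \emph{substring complexity} $\delta=\max_m d_m/m$, where $d_m$ is the number of distinct substrings of length $m$~\cite{RRRS13,KNP23}. We always have $\delta\le\gamma$, so tractability in $\delta$ implies tractability in $\gamma$ and in the output size of each compressor above. It is the stronger statement: there are strings with $\delta=\bigO(1)$ and $\gamma=\Theta(\log n)$~\cite{KNP23}, on which exhaustive search takes $n^{\Theta(\log n)}$ time.

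Our main result is that a minimum attractor can be computed in linear time plus a term that depends only on $\delta$. We also show that the alphabet size cannot play this role, because the problem is already hard on binary strings. To our knowledge, all earlier reductions need a growing alphabet.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:results} states the results. Section~\ref{sec:reduction} reduces the problem to choosing few paths in a small layered graph, and Section~\ref{sec:algorithm} solves that problem. Section~\ref{sec:binary} treats binary strings. Two counting lemmas are proved in the Appendix.

\subsection{Notation and definitions}\label{sec:notation}

We write $[a..b]$ for $\{a,\dots,b\}$, and logarithms are binary. The input is a string $S[1..n]$ over an alphabet $\Sigma\subseteq[1..n]$. We assume that $S$ has at least two distinct letters, so $\delta\ge d_1\ge2$. We put $S[i]=\#\notin\Sigma$ for $i\notin[1..n]$. A \emph{position} is an element of $[1..n]$, and a \emph{substring} never contains $\#$. We identify an occurrence with its interval of positions. We work on a word RAM whose words can hold a position or a memory address.

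For a nonempty substring $w$, let $C(w)$ be the union of all occurrences of $w$.

\begin{definition}[\cite{KP18}]
A set $\Gamma\subseteq[1..n]$ is a \emph{$k$-attractor} of $S$ if it meets $C(w)$ for every substring $w$ with $1\le|w|\le k$. The smallest size of a $k$-attractor is $\gamma_k$. An \emph{attractor} is an $n$-attractor, and $\gamma=\gamma_n$.
\end{definition}

The \emph{$r$-context} of a position $p$ is $S[p-r..p+r]$. We call $p$ \emph{$r$-first} if no smaller position has the same $r$-context. Note that the $|w|$-context of $p$ determines whether $p\in C(w)$.

A substring is \emph{right-special} if two of its occurrences are followed by different symbols of $\Sigma\cup\{\#\}$. It is \emph{left-special} if two of them are preceded by different symbols. Suffixes of right-special strings are right-special, and prefixes of left-special strings are left-special.

The \emph{LZ77 parse} cuts $S$ from left to right into $z$ phrases. Each phrase is the first occurrence of a letter, or the longest prefix of the remaining text that also starts at an earlier position. Let $Z$ consist of position $1$ and the last position of every phrase. The leftmost occurrence of any substring meets $Z$. Hence $Z$ is an attractor, and
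\begin{equation}\label{eq:first}
\text{every $r$-first position is within distance $r$ of $Z$.}
\end{equation}
(If its context contains $\#$, the position is within distance $r$ of $1$ or $n$.)

\begin{fact}[\cite{CI08,RRRS13,KNP23}]\label{fact:lz}
The LZ77 parse can be computed in $\bigO(n)$ time, and $z=\bigO(\delta\log n)$.
\end{fact}

\begin{fact}[\cite{Rytter,Lifshits}]\label{fact:slp}
The LZ77 parse can be converted into a straight-line program for $S$ in $\poly(z,\log n)$ time. For strings given by straight-line programs, one can find in polynomial time the leftmost and rightmost occurrence of one in another, and the smallest period.
\end{fact}

For the conversion, a self-overlapping phrase is first cut into $\bigO(\log n)$ ordinary ones. Fragments, concatenations and powers of these strings again have straight-line programs of polynomial size. So in $\poly(\delta,\log n)$ time we can also extend a match as far as possible, by binary search, and test whether a string is special or a position is $r$-first. From now on we assume that the LZ77 parse is given.

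We write $\per(w)$ for the smallest period of $w$. A \emph{run} with period $\pi$ is an interval $\rho\subseteq[1..n]$ with $\per(S[\rho])=\pi\le|\rho|/2$ that cannot be extended in either direction while keeping the period. An occurrence of a string $w$ with $\per(w)\le|w|/2$ lies in exactly one run with period $\per(w)$. We use the following standard properties of periods.

\begin{fact}[see \cite{FineWilf}]\label{fact:runs}
Distinct occurrences of $w$ start at least $\per(w)$ positions apart. Distinct runs with periods $\pi$ and $\pi'$ share fewer than $\pi+\pi'$ positions. In a run with period $\pi$, equal fragments of length $\pi$ start at positions congruent modulo $\pi$, and every fragment of length at least $2\pi$ has smallest period $\pi$.
\end{fact}

In particular, an interval of length $\bigO(\ell)$ meets $\bigO(1)$ runs that have length at least $\ell$ and period at most $\ell/4$.

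The next lemma collects what we need about $\delta$. Part (a) is the argument used for block trees in~\cite{KNP23}, and part (b) is the usual count of special factors~\cite{Cassaigne}.

\begin{lemma}\label{lem:count}
Let $r\ge1$, and cut $[1..n]$ into consecutive blocks of length $r$, the last possibly shorter.
\begin{enumerate}
\item[(a)] Only $\bigO(\delta)$ blocks contain an $r$-first position.
\item[(b)] For some $m\in[r..2r-1]$ there are at most $2\delta+1$ right-special and at most $2\delta+1$ left-special strings of length $m$.
\item[(c)] An integer $\Delta$ with $\delta\le\Delta=\bigO(\delta)$ can be computed in $\poly(\delta,\log n)$ time.
\end{enumerate}
\end{lemma}

\subsection{Overview of the contributions}\label{sec:results}

\begin{theorem}\label{th:main}
Let $k\ge1$ be arbitrary and let $s=\min\{\gamma_k,\delta^3\}$. A minimum $k$-attractor of $S$ can be computed deterministically
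\begin{itemize}
\item in $\bigO(n)+\delta^{\bigO(s)}$ time from $S$, and
\item in $(\delta\log n)^{\bigO(s)}$ time from the LZ77 parse of $S$.
\end{itemize}
All hidden constants are absolute.
\end{theorem}

Since $\delta\le\gamma$, a minimum attractor takes $\bigO(n)+2^{\bigO(\gamma\log\gamma)}$ time. In particular, we can find one:
\begin{itemize}
\item in $\bigO(n)$ time when $\gamma=o(\log n/\log\log n)$;
\item in $\bigO(n)$ time when $\delta=\bigO(\log^{1/3-\epsilon}n)$ for a constant $\epsilon>0$, whatever the value of $\gamma$.
\end{itemize}

\begin{corollary}
Fix an infinite word with $\bigO(m)$ factors of each length $m$. A minimum attractor of any of its factors can be computed in linear time. If the word is automatic, a minimum attractor of its prefix of length $n$ can be computed from $n$ in $\log^{\bigO(1)}n$ time.
\end{corollary}
\begin{proof}
All factors have $\delta=\bigO(1)$. An automatic word has $\bigO(m)$ factors of length $m$ and is a coding of a fixed point of a uniform morphism~\cite{Cobham}. Its prefix thus has a straight-line program of size $\bigO(\log n)$. Fact~\ref{fact:slp} and binary search then give the LZ77 parse.
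\end{proof}

The lower bound is the following.

\begin{theorem}\label{th:hard}
On binary strings, deciding whether $\gamma\le t$ is NP-complete, and finding a minimum attractor is APX-hard. Unless the Exponential Time Hypothesis fails, $\gamma$ cannot be computed on binary strings in $2^{o(\gamma)}n^{\bigO(1)}$ time, and hence not in $2^{o(\delta)}n^{\bigO(1)}$ time.
\end{theorem}

For the parameter $\gamma$, the two theorems match up to a logarithmic factor in the exponent. For $\delta$ they do not: we leave a gap between $2^{\Omega(\delta)}$ and $2^{\bigO(\delta^3\log\delta)}$. We have not tried to make the algorithm practical.

The difficulty in Theorem~\ref{th:main} is that one position can serve substrings of very different lengths, so the $\log n$ length scales cannot be optimized separately. We therefore choose each position gradually, as a shrinking interval, going from long substrings to short ones. At each scale only the text near the interval matters. This turns a position into a path in a graph of size $\poly(\delta,\log n)$, and following $\gamma_k$ paths at once gives the bound in terms of $\gamma_k$.

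For the bound in terms of $\delta$ alone, we show that the paths of an optimal solution can be traversed so that they occupy only $\bigO(\delta^3)$ distinct vertices at a time. It then suffices to remember how many paths stand at each of them. Long runs are the obstacle, since positions in a run can lie at many different distances from its ends. We handle them by letting all but $\bigO(\delta)$ of those paths move ahead to the scale of the period.

\section{A reduction to path covering}\label{sec:reduction}

We first shrink the universe of substrings to be covered. The reduction of~\cite{KPPR18} keeps one string per suffix tree edge. Applying that idea at both ends gives the \emph{minimal substrings} of Bannai et al.~\cite{MaxSAT}. We call them tight, to avoid confusion with minimal attractors.

\begin{definition}[Tight string]
A substring $w$ is \emph{tight} if $|w|=1$, or if $w[1..|w|-1]$ is right-special and $w[2..|w|]$ is left-special.
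\end{definition}

There can be $\Omega(n)$ tight strings even when $\delta$ is constant, but only because of runs. The proof of the next lemma counts maximal pairs of occurrences near phrase boundaries, an idea that Pape-Lange~\cite{PapeLange} used for maximal repeats.

\begin{lemma}\label{lem:universe}
In $\poly(\delta,\log n)$ time we can compute a set $\W$ of $\poly(\delta,\log n)$ tight strings of length at most $k$, each given by an occurrence, such that $\Gamma$ is a $k$-attractor if and only if it meets $C(w)$ for every $w\in\W$.
\end{lemma}

Put $h=\lceil\log n\rceil$ and $L_j=128\cdot2^j$. The \emph{level} $\lev(w)$ is the least $j\ge0$ with $|w|\le L_j$. Thus $\lev(w)\le h$, and $\lev(w)\ge j\ge1$ implies $|w|>64\cdot 2^j$.

A \emph{cut} of $w$ is the first or last position of a maximal interval of $C(w)$. These intervals have length at least $|w|$, so a window of length $\bigO(L_{\lev(w)})$ contains $\bigO(1)$ cuts of $w$. We can compute $C(w)$ inside such a window with $\bigO(1)$ applications of Fact~\ref{fact:slp}. From the current occurrence, jump to the rightmost later one that overlaps or touches it, or to the next one if there is none. Any two consecutive jumps advance by at least $|w|$.

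\subsection{Level graph}

Let $K_0=Z$. For $i=1,2$, obtain $K_i$ from $K_{i-1}$ by adding, for each $w\in\W$, the cuts of $w$ within distance $2L_{\lev(w)}$ of $K_{i-1}$. Let $K$ consist of the following positions, for all $j\in[0..h]$:
\begin{itemize}
\item those of the form $x+t2^j$ with $x\in K_2$ and $t\in[-4..4]$;
\item the multiples of $2^j$ within distance $3L_j$ of $Z$.
\end{itemize}
The \emph{$j$-label} of an interval $[a..b]\subseteq[1..n]$ is the string $S[a-L_j..b+L_j]$.

\begin{definition}[Level graph]
The vertices of $\G$ are the pairs $(j,[a..b])$ with $j\in[0..h]$, $a,b\in K$ and $0\le b-a\le4\cdot2^j$. We call $j$ the level of the vertex, and we identify two vertices of level $j$ whose intervals have the same $j$-label.

There is an arc from $(j,I)$ to $(j-1,I')$ if the $(j-1)$-label of $I'$ occurs in the $(j-1)$-label of $I$. The vertex $(j,I)$ \emph{marks} $w\in\W$ if $\lev(w)=j$ and $I\subseteq C(w)$. A path marks $w$ if one of its vertices does.
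\end{definition}

Arcs and marks depend only on labels, so they are well defined. The set $K$ has size $\poly(\delta,\log n)$. By Fact~\ref{fact:slp}, we can build $\G$ with all its marks in $\poly(\delta,\log n)$ time.

We now show that paths and positions are interchangeable.

\begin{lemma}\label{lem:lift}
Given a path in $\G$, we can compute in $\poly(\delta,\log n)$ time a position that lies in $C(w)$ for every $w$ marked by the path.
\end{lemma}
\begin{proof}
Start with the interval of the first vertex. Suppose we have an interval $I_j$ whose $j$-label is that of the path's vertex of level $j$. The label of the next vertex occurs in the $(j-1)$-label of $I_j$. Such an occurrence gives an interval $I_{j-1}\subseteq I_j$ with that $(j-1)$-label. The intervals are nested, and $I_j\subseteq C(w)$ whenever the vertex of level $j$ marks $w$. Return any position of the last interval.
\end{proof}

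For the converse, fix a position $p$ and a set $A\subseteq\W$ with $p\in C(w)$ for all $w\in A$. Let $J_j$ be the largest interval of $[1..n]$ that contains $p$ and lies in $C(w)$ for every $w\in A$ of level at least $j$. Then $J_{j-1}\subseteq J_j$. Each end of $J_j$ is $1$, $n$, or a cut of a string of $A$ of level at least $j$.

\begin{definition}[Canonical interval]\label{def:canonical}
Let $u=2^j$. An end of $J_j$ is \emph{pinned} if it is within distance $2u$ of $p$. Let $o$ be a pinned end if there is one. Otherwise let $o=p-p^*$, where $p^*$ is the first position with the $2L_j$-context of $p$.

The \emph{canonical interval} $N_j$ keeps the pinned ends of $J_j$. An unpinned left end is replaced by the element of $[p-2u..p-u-1]$ congruent to $o$ modulo $u$. An unpinned right end is replaced by the element of $[p+u+1..p+2u]$ congruent to $o$ modulo $u$.
\end{definition}

\begin{lemma}\label{lem:canonical}
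For every $j\in[0..h]$, the graph $\G$ has a vertex $v_j$ of level $j$ with the $j$-label of $N_j$. The vertices $v_h,\dots,v_0$ form a path, and $v_j$ marks all strings of level $j$ in $A$. For fixed $j$, over all choices of $p$ and $A$, only $\bigO(\delta)$ vertices $v_j$ arise from intervals with no pinned end.
\end{lemma}
\begin{proof}
Let $u=2^j$. We translate $N_j$, without changing its label, so that both ends lie in $K$.

Suppose no end is pinned, and translate by $p^*-p$. The label lies in the $2L_j$-context of $p$, so it is unchanged. The new ends are multiples of $u$, and by~\eqref{eq:first} they are within distance $2L_j+2u\le3L_j$ of $Z$. By Lemma~\ref{lem:count}(a), $p^*$ lies in one of $\bigO(\delta)$ blocks of length $2L_j$. Each block allows $\bigO(1)$ translated intervals, which proves the last claim.

Suppose some end is pinned. If a pinned end is $1$ or $n$, call it $x^*$ and do not translate; then $x^*\in K_0$. Otherwise each pinned end is a cut of a string of $A$ of level at least $j$. Choose a pinned end $x$ and such a string $w$ with $i=\lev(w)$ as large as possible. Let $x^*$ be the first position with the $2L_i$-context of $x$, and translate by $x^*-x$. That context contains the label of $N_j$ and the $(L_i+1)$-contexts of both ends. Hence the label is unchanged, and the pinned ends remain cuts of the same strings. By~\eqref{eq:first}, $x^*\in K_1$.

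In both subcases the other end is within distance $4u$ of $x^*$. If it is pinned, it lies in $K_2$. If not, it equals $x^*+tu$ with $|t|\le4$. So $v_j$ exists.

By construction,
\[
J_j\cap[p-u..p+u]\ \subseteq\ N_j\ \subseteq\ J_j\cap[p-2u..p+2u].
\]
Thus $N_{j-1}\subseteq N_j$, which gives the arc from $v_j$ to $v_{j-1}$. The inclusion $N_j\subseteq J_j$ gives the marks.
\end{proof}

By Lemmas~\ref{lem:universe}, \ref{lem:lift} and~\ref{lem:canonical}, $\gamma_k$ is the least number of paths of $\G$ that together mark all of $\W$.

\section{Exact algorithms}\label{sec:algorithm}

We search for all the paths at once, in steps $j=h,\dots,0$. We first show that an optimal solution needs little memory at each step, and then give the algorithm.

\subsection{Bounding the number of occupied vertices}\label{sec:support}

Fix a $k$-attractor $\Gamma$. We make one position of $\Gamma$ responsible for each $w\in\W$. This choice is used only in the analysis.

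Let $D=1024$. A position $p$ is \emph{deep} in a run $\rho$ with period $\pi$ if $[p-D\pi..p+D\pi]\subseteq\rho$. The run is \emph{relevant} to $w$ if $|\rho|\ge|w|/4$ and $\pi\le|w|/128$.

A position is deep in at most one run relevant to $w$. Indeed, suppose it is deep in two, with periods $\pi\ge\pi'$. The second has length at least $32\pi$, so the two share at least $2\pi$ positions. This contradicts Fact~\ref{fact:runs}.

\begin{definition}[Assignment]\label{def:assign}
Let $O$ be an occurrence of $w\in\W$ and let $p\in\Gamma\cap O$. If $p$ is deep in a run $\rho$ relevant to $w$, the \emph{cost} of $(p,O)$ is the distance from $p$ to $O\setminus\rho$, taken to be $\infty$ when $O\subseteq\rho$. Otherwise the cost is $0$.

For each $w$, choose a pair $(p,O)$ of least cost, breaking ties in favour of the smallest $p$, and assign $w$ to $p$. Let $A(p)$ be the set of strings assigned to $p$.
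\end{definition}

Let $J_j(p)$, $N_j(p)$ and $v_j(p)$ be the objects of Section~\ref{sec:reduction} for $p$ and $A(p)$. We now say when a path may move ahead of the current step.

\begin{definition}[Sleeping position]
A run $\rho$ with period $\pi$ is \emph{$j$-long} if $|\rho|\ge32\cdot2^j$ and $\pi\le2^{j-1}$. Put $i(\rho)=\lceil\log\pi\rceil+1$, so that $2\pi\le2^{i(\rho)}<4\pi$. For a $j$-long run we have $1\le i(\rho)\le j$.

A position $p\in\Gamma$ \emph{sleeps} in $\rho$ at step $j$ if $\rho$ is $j$-long, $p$ is deep in $\rho$, and no string of $A(p)$ has its level in $[i(\rho)..j]$. Let $f_j(p)$ be the least $i(\rho)$ over the runs in which $p$ sleeps at step $j$, and $f_j(p)=j$ if there is none. Let $M_j$ be the multiset $\{v_{f_j(p)}(p):p\in\Gamma\}$.
\end{definition}

\begin{lemma}\label{lem:schedule}
Every string of level $j$ in $\W$ is marked by a vertex of $M_j$. Moreover, $f_{j-1}(p)\le f_j(p)\le j$ for all $p\in\Gamma$ and $j\ge1$.
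\end{lemma}
\begin{proof}
If $w\in A(p)$ has level $j$, then $p$ does not sleep at step $j$. So $v_j(p)\in M_j$, and it marks $w$. The inequalities are clear if $f_j(p)=j$. Otherwise $p$ sleeps in a run $\rho$ with $i(\rho)=f_j(p)\le j-1$. This run is $(j-1)$-long, and $p$ still sleeps in it at step $j-1$.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:support}
Every $M_j$ contains $\bigO(\delta^3)$ distinct vertices.
\end{lemma}
\begin{proof}
Labels of level $0$ have constant length, so there are $\bigO(\delta)$ of them. Let $j\ge1$, $u=2^j$ and $L=L_j=128u$. By Lemma~\ref{lem:count}(b), fix $m\in[32u..64u-1]$ for which there are $\bigO(\delta)$ special strings of length $m$. We make two observations.

\begin{enumerate}
\item[(O1)] Let $J_j(p)=[a..b]$. If $b\ne n$, an occurrence of a tight string longer than $64u$ ends at $b$, so $S[b-m..b-1]$ is right-special. Likewise, if $a\ne1$, then $S[a+1..a+m]$ is left-special.

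\item[(O2)] The $2L$-context of the first position of a $j$-long run determines its period. Any position with that context also starts a $j$-long run. The first such position lies in one of $\bigO(\delta)$ blocks of length $2L$, and each block meets $\bigO(1)$ $j$-long runs. So there are $\bigO(\delta)$ such contexts, and $j$-long runs have $\bigO(\delta)$ distinct periods. The same holds for last positions.
\end{enumerate}

We divide the positions $p\in\Gamma$ into three cases.

\medskip\noindent\textbf{Case 1: $p$ is not deep in any $j$-long run.}
Then $f_j(p)=j$. Let $p^*$ be the first position with the $2L$-context of $p$. Translating $N_j(p)$ by $p^*-p$ preserves its label. The position $p^*$ lies in one of $\bigO(\delta)$ blocks of length $2L$. Fix this block. We claim that the translate of a pinned end has $\bigO(\delta)$ possible values. By symmetry, consider a pinned right end $b$.

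If $b=n$, its translate is $n$. Otherwise, by (O1), $y=S[b-m..b-1]$ is one of $\bigO(\delta)$ strings. Its translate is an occurrence of $y$ within distance $\bigO(u)$ of the block. Let $\pi=\per(y)$. If $\pi>u/D$, there are $\bigO(1)$ such occurrences.

If $\pi\le u/D$, then $[b-m..b-1]$ lies in a $j$-long run $\rho$ with period $\pi$. We have
\[
p-D\pi\ \ge\ b-3u\ \ge\ b-m\ \ge\ \min\rho .
\]
Since $p$ is not deep in $\rho$, it follows that $\max\rho<p+D\pi\le b+D\pi$. So this occurrence of $y$ ends within distance $D\pi$ of the end of its run. That is visible in the $2L$-context of $p$, so it also holds for the translate. There are $\bigO(1)$ $j$-long runs near the block, and each has at most $D+1$ such occurrences of $y$. This proves the claim.

Intervals with two pinned ends thus give $\bigO(\delta^2)$ labels per block. If exactly one end is pinned, the other is at distance $tu$ from it with $t\le4$. Intervals with no pinned end are counted in Lemma~\ref{lem:canonical}. This case gives $\bigO(\delta^3)$ vertices.

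\medskip\noindent\textbf{Case 2: $p$ sleeps at step $j$.}
Let $p$ sleep in a run $\rho$ with period $\pi$ and $i=i(\rho)=f_j(p)$. By (O2) there are $\bigO(\delta)$ choices of $\pi$. Fix one, which also fixes $i$. Write $N_i(p)=[a..b]$, so $b-a\le4\cdot2^i<16\pi$. Its $i$-label extends at most $130\cdot2^i<D\pi$ positions from $p$, so it lies inside $\rho$. In particular, $a\ne1$ and $b\ne n$. Since $p$ sleeps, $J_i(p)=J_j(p)$, and (O1) applies to the pinned ends.

If $b$ is pinned, then $S[b-\pi..b-1]$ is a suffix of a right-special string of length $m$, so it has $\bigO(\delta)$ possible values. As the label has period $\pi$, this value and $b-a$ determine it. The same holds for $S[a+1..a+\pi]$ if $a$ is pinned.

If exactly one end is pinned, $b-a$ is a multiple of $2^i$ and has $\bigO(1)$ possible values. If both are pinned, the two strings of length $\pi$ determine $b-a$ modulo $\pi$ by Fact~\ref{fact:runs}, which again leaves $\bigO(1)$ values. If neither is pinned, Lemma~\ref{lem:canonical} applies. We get $\bigO(\delta^2)$ vertices for each $\pi$, and $\bigO(\delta^3)$ in all.

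\medskip\noindent\textbf{Case 3: $p$ is deep in a $j$-long run $\rho$ but does not sleep.}
We show that there are only $\bigO(\delta)$ such positions. Let $\pi$ be the period of $\rho$. Some $w\in A(p)$ has its level in $[i(\rho)..j]$. Then
\[
128\pi\ \le\ 64\cdot2^{i(\rho)}\ <\ |w|\ \le\ L ,
\]
so every $j$-long run with period $\pi$ is relevant to $w$. Let $(p,O)$ be the pair chosen for $w$, and let $c$ be its cost.

We give $p$ one \emph{kind}: \emph{inner} if $c=\infty$, \emph{right} if $p+c=\max\rho+1\in O$, and \emph{left} otherwise, in which case $p-c=\min\rho-1\in O$. The \emph{signature} of $p$ is its kind together with a $2L$-context: that of $\max\rho$ for the right kind, and that of $\min\rho$ for the other two. By (O2) there are $\bigO(\delta)$ signatures. We claim that they are all distinct.

Suppose $p'\ne p$, with run $\rho'$ and cost $c'$, has the same signature as $p$. We may assume that $(c',p')$ is lexicographically smaller than $(c,p)$. The run $\rho'$ is $j$-long with period $\pi$, so it is relevant to $w$. We find an occurrence $O'\ni p'$ of $w$ such that $(p',O')$ costs at most $c'$. This contradicts the choice of $(p,O)$ in Definition~\ref{def:assign}.

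For the right kind, $O$ lies in the $2L$-context of $\max\rho$. Its translate $O'$ by $\max\rho'-\max\rho$ is therefore an occurrence of $w$. It contains $\max\rho'+1-c$ and $\max\rho'+1$. Since $c'\le c$, it also contains $p'=\max\rho'+1-c'$, and $(p',O')$ costs at most $c'$. The left kind is symmetric.

For the inner kind, $c'=\infty$, so any occurrence containing $p'$ will do. Since $w$ occurs inside $\rho$, it has an occurrence inside $\rho$ that starts at one of the first $\pi$ positions. That occurrence lies in the $2L$-context of $\min\rho$, so $w$ also occurs inside $\rho'$. Its shifts by multiples of $\pi$ inside $\rho'$ cover all of $\rho'$ except fewer than $\pi$ positions at each end. One of them contains the deep position $p'$.
\end{proof}

\subsection{Computing a minimum $k$-attractor}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Compute $\W$, the graph $\G$ with its reachability relation, and the integer $\Delta$ of Lemma~\ref{lem:count}(c). Let $c_0$ be an integer constant for which Lemma~\ref{lem:support} gives the bound $c_0\delta^3$. We try $t=1,2,\dots$ in turn.

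For a given $t$, a \emph{$j$-configuration} is a multiset of $t$ vertices of level at most $j$ such that
\begin{itemize}
\item it has at most $c_0\Delta^3$ distinct vertices, and
\item every string of level $j$ in $\W$ is marked by one of its vertices.
\end{itemize}
A $j$-configuration \emph{leads to} a $(j-1)$-configuration if some bijection between them sends each vertex to a vertex reachable from it, possibly itself. This is tested by bipartite matching.

By dynamic programming over $j=h,\dots,0$, we look for a sequence with one $j$-configuration for each $j$, in which each leads to the next. At the first $t$ for which it exists, we compose the bijections to obtain $t$ paths. We apply Lemma~\ref{lem:lift} to each path and return the resulting positions.

\medskip\noindent\textbf{Correctness.}
Every vertex of every configuration in the sequence lies on one of the $t$ paths. So the paths mark all of $\W$. By Lemmas~\ref{lem:lift} and~\ref{lem:universe}, the output is a $k$-attractor of size at most $t$.

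\medskip\noindent\textbf{Completeness.}
Apply Section~\ref{sec:support} to a minimum $k$-attractor. By Lemmas~\ref{lem:schedule} and~\ref{lem:support}, each $M_j$ is a $j$-configuration for $t=\gamma_k$. Since $f_{j-1}(p)\le f_j(p)$ and $v_h(p),\dots,v_0(p)$ is a path, $M_j$ leads to $M_{j-1}$. The algorithm therefore stops at $t=\gamma_k$.

\medskip\noindent\textbf{Complexity.}
We have $t\le\gamma_k\le|Z|=\bigO(\delta\log n)$. Let $V$ be the vertex set of $\G$. A configuration is a list of distinct vertices with multiplicities, so there are at most
\[
(1+t|V|)^{\min\{t,\,c_0\Delta^3\}}=(\delta\log n)^{\bigO(s)}
\]
of them. The running time is polynomial in this bound, which proves the second claim.

For the first claim, we compute the LZ77 parse in $\bigO(n)$ time. For any constant $c$ we have $(\delta\log n)^{cs}\le\delta^{2cs}+(\log n)^{2cs}$. If $2cs\le\sqrt{\log n}$, the last term is $\bigO(n)$. Otherwise $\log n<(2cs)^2\le\delta^{\bigO(1)}$, and the last term is $\delta^{\bigO(s)}$.
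\end{proof}

\section{Binary strings}\label{sec:binary}

In this section we prove Theorem~\ref{th:hard}. We write $\gamma(T)$ for the smallest attractor size of a string $T$. We first show that the alphabet hardly affects this size.

\begin{lemma}\label{lem:binary}
Let $T$ be a nonempty string over $[1..\sigma]$. Let $E$ be the morphism with $E(c)=\mathtt1\mathtt0^{\sigma+c}\mathtt1$, and put $B=\mathtt0^\sigma\mathtt1\,E(T)\,\mathtt1\mathtt0^\sigma$. Then $\gamma(T)\le\gamma(B)\le\gamma(T)+2$. An attractor of $B$ can be turned in polynomial time into one of $T$ that is no larger.
\end{lemma}
\begin{proof}
Let $x$ be a nonempty substring of $T$. Every occurrence of $E(x)$ in $B$ is the image of an occurrence of $x$. Given an attractor of $B$, map each of its positions that lies in a codeword to the corresponding position of $T$. The result is an attractor of $T$.

Conversely, call the $\sigma$-th zero of a codeword its \emph{centre}. Given an attractor of $T$, take the centres of the corresponding codewords and the positions $\sigma+1$ and $\sigma+2$. Consider an occurrence of a string $w$ in $B$.

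Suppose the centres it contains are those of the codewords of a nonempty fragment $x=T[a..b]$. Then it lies inside the surrounding copy of $\mathtt0^\sigma\mathtt1E(x)\mathtt1\mathtt0^\sigma$. Such a copy surrounds the image of every occurrence of $x$, including one that meets the attractor of $T$. The occurrence of $w$ in that copy contains a chosen centre.

If the occurrence contains no centre, then $w$ is a substring of $\mathtt0^\sigma\mathtt{11}\mathtt0^\sigma$, which is a prefix of $B$. If $w$ contains a $\mathtt1$, it meets $\sigma+1$ or $\sigma+2$ there. Otherwise $w$ consists of at most $\sigma$ zeros, and an occurrence of it ends at every centre.
\end{proof}

We also need a reduction of linear size. As in~\cite{KP18}, each gadget has a single cheapest covering, and one more position lets it cover all the strings it shares with other gadgets.

\begin{lemma}\label{lem:vc}
Let $G$ be a cubic graph with $N$ vertices and vertex cover number $\tau$. In polynomial time we can build a string $T$ of length $13N$ with $\gamma(T)=5N+\tau$. An attractor of size $5N+t$ yields a vertex cover of size at most $t$.
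\end{lemma}
\begin{proof}
We use the vertices and edges of $G$ as letters. For each vertex $v$, with incident edges $e,f,g$, we append
\[
e\,e\,v\,f\,f\,v\,g\,g\ \ \$_v\ \ v\,v\,f\ \ \$'_v ,
\]
where $\$_v$ and $\$'_v$ are new letters. Call the first eight letters the \emph{body} of $v$.

Every attractor contains both separators and a position in the only occurrence of $vv$. The six substrings of length three of the body each occur once in $T$. Meeting them all takes at least two positions, and the only way to do it with two is to use the third and sixth. These meet none of $ee$, $ff$ and $gg$. For an edge $e$, the string $ee$ occurs only in the bodies of its endpoints. So the vertices whose body holds at least three positions form a vertex cover, and an attractor of size $5N+t$ has at most $t$ of them.

Conversely, take a vertex cover. For every $v$, choose both separators and the middle letter of $vvf$. In the body of $v$, choose the second, fifth and seventh positions if $v$ is in the cover, and the third and sixth otherwise. Every fragment of length at least three, and every fragment containing a separator, meets a chosen position. So does an occurrence of each of $v$, $vv$, $vf$, $ev$, $fv$ and $vg$. Finally, every edge $e$ has an endpoint in the cover, and the body of that endpoint covers $e$ and $ee$.
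\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Membership in NP holds because attractors can be verified in linear time~\cite{KPPR18}. Vertex cover on cubic graphs is NP-hard and APX-hard~\cite{AK00}. Under the Exponential Time Hypothesis it has no $2^{o(N)}$-time algorithm on graphs of maximum degree three~\cite{JS99,IPZ01}. The same then holds for cubic graphs. For each missing edge at a vertex, join that vertex to the degree-two vertex of a new copy of the four-vertex complete graph with one edge subdivided. Each copy increases $\tau$ by exactly three.

Lemmas~\ref{lem:vc} and~\ref{lem:binary} turn a cubic graph into a binary string $B$ of length $\bigO(N^2)$ with
\[
5N+\tau\ \le\ \gamma(B)\ \le\ 5N+\tau+2 .
\]
If we start from three disjoint copies of the graph, then $5N+\tau$ is a multiple of three. It is therefore at most $3t$ if and only if $\gamma(B)\le3t+2$. This proves NP-hardness. Since $\delta(B)\le\gamma(B)=\bigO(N)$, it also proves the time lower bounds.

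In a cubic graph $\tau\ge N/2$. A $(1+\epsilon)$-approximate attractor of $B$ thus yields a vertex cover of size at most $(1+11\epsilon)\tau+\bigO(1)$, which proves APX-hardness.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
(a) Let $p$ be $r$-first, and let $q$ be a position with $|q-p|\le r$. The $2r$-context of $q$ contains the $r$-context of $p$, so $q$ is $2r$-first. A block with an $r$-first position therefore consists of $2r$-first positions. There are at most $d_{4r+1}+4r=\bigO(\delta r)$ distinct $2r$-contexts, so there are $\bigO(\delta)$ such blocks.

(b) Let $m\le n$. Each of the $d_m$ substrings of length $m$ has at least one extension to the right by a symbol of $\Sigma\cup\{\#\}$, and there are $d_{m+1}+1$ extensions in all. So at most $d_{m+1}-d_m+1$ of them are right-special. The same bound holds for left-special strings, and it holds trivially for $m>n$. Its sum over $m\in[r..2r-1]$ is at most $d_{2r}+r\le(2\delta+1)r$, so some term is at most $2\delta+1$.

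(c) For each power of two $r<2n$, let $c_r$ be the number of blocks of length $r$ whose first position is $2r$-first. By~\eqref{eq:first}, computing $c_r$ takes $\bigO(|Z|)$ tests. Part (a), applied to $2r$, gives $c_r=\bigO(\delta)$. By the proof of (a), every block with an $r$-first position is counted in $c_r$. Hence there are at most $rc_r$ distinct $r$-contexts. For $r/2<m\le r$ we get $d_m\le rc_r\le2mc_r$. We take $\Delta=2\max_r c_r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:universe}]
Suppose $w$ is not tight. Removing its first or its last letter gives a string $w'$ all of whose occurrences extend to occurrences of $w$, so $C(w')\subseteq C(w)$. By induction on the length, it suffices to meet $C(w)$ for the tight strings $w$ of length at most $k$. We build $\W$ so that each of these has some $w'\in\W$ with $C(w')\subseteq C(w)$.

There are $\bigO(|Z|)$ substrings of level $0$, since each has an occurrence that meets $Z$. We include those that are tight and have length at most $k$.

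Now fix $j\ge1$ and put $\ell=L_j/8$. Let $R$ be the set of positions within distance $2L_j$ of $Z$. It is a union of $|Z|$ intervals of length $\bigO(\ell)$. An \emph{$r$-block} is an interval $[tr+1..tr+r]\subseteq R$ with $t$ an integer. Extend each $(\ell/2)$-block of smallest period at most $\ell/4$ to a run with that period. This gives a set $\mathcal R$ of $\bigO(|Z|)$ runs. Any fragment of length $\ell$ inside $R$ whose smallest period is at most $\ell/4$ contains an $(\ell/2)$-block, so its run belongs to $\mathcal R$.

Let $w=\alpha x\beta$ be a tight string of level $j$ and length at most $k$, where $\alpha$ and $\beta$ are letters. Then $|x|\ge2\ell$, and $x$ is both left-special and right-special. Consider the bipartite graph of the pairs of symbols that surround an occurrence of $x$. It has at least two non-isolated vertices on each side, so it has two disjoint edges. Thus $x$ has occurrences $X_1$ and $X_2$ that are preceded by different symbols and followed by different symbols. We may take their starting positions to be $L_j$-first, so that $X_1,X_2\subseteq R$ by~\eqref{eq:first}.

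The occurrence $X_1$ contains an $\ell$-block $B_1$, for which there are $\bigO(|Z|)$ choices. Let $B_2$ be the corresponding fragment of $X_2$. Given $B_1$ and $B_2$, we recover $x$ by extending the match as far as possible in both directions. Let $\pi=\per(S[B_1])$. If $\pi\le\ell/4$, let $\rho_1,\rho_2\in\mathcal R$ be the runs with period $\pi$ that contain $B_1$ and $B_2$. There are four cases.

\begin{enumerate}
\item $\pi>\ell/4$. By Fact~\ref{fact:runs}, $S[B_1]$ has $\bigO(|Z|)$ occurrences inside $R$, and $B_2$ is one of them.

\item $\pi\le\ell/4$, and $B_1$ and $B_2$ are equally far from the starts of their runs, or equally far from the ends. Then $B_1$ and $\rho_2$ leave at most two choices for $B_2$.
\end{enumerate}

Otherwise the match stops, in each direction, exactly where the first of the two runs stops. So $x$ has period $\pi$, its first $\pi$ letters are those of $\rho_1$ or $\rho_2$, and its last $\pi$ letters are those of $\rho_1$ or $\rho_2$.

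\begin{enumerate}
\item[3.] $w$ does not have period $\pi$. Suppose $\alpha$ breaks the period; the case of $\beta$ is symmetric. Since $\alpha x$ is right-special, one of its occurrences is followed by a symbol that also breaks the period. There, $x$ is a whole run. We may again take its start to be $L_j$-first, so $x=S[\rho]$ for some $\rho\in\mathcal R$.

\item[4.] $w$ has period $\pi$.
\end{enumerate}

Cases 1--3 give $\bigO(|Z|^2)$ candidates for $x$. For each candidate and each of the at most $z^2$ pairs of letters $\alpha,\beta$ of $S$, we include $\alpha x\beta$ in $\W$ if it is tight and has length at most $k$.

In case 4 there are $\bigO(|Z|^2)$ choices for the first and last $\pi$ letters of $x$. The first $\pi$ letters determine $w$ up to its length, and the last $\pi$ letters determine its length modulo $\pi$. Each choice thus gives a family $w_1,w_2,\dots$ of strings with period $\pi$, all longer than $L_j/2$, with $|w_{i+1}|=|w_i|+\pi$.

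The string $w_i$ is both a prefix and a suffix of $w_{i+1}$, and these two occurrences cover $w_{i+1}$. Hence $C(w_{i+1})\subseteq C(w_i)$, and $w_i$ is tight whenever $w_{i+1}$ is. By binary search we find the longest tight member of length at most $k$, if there is one, and include it in $\W$. It serves as $w'$ for every string of case 4 in its family.

Over all levels we include $\bigO(|Z|^4\log n)$ strings. Each is a substring of length at most $k$, so every $k$-attractor meets its set $C(w)$. By Facts~\ref{fact:lz} and~\ref{fact:slp}, the construction takes $\poly(\delta,\log n)$ time.
\end{proof}

\end{document}
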